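\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{\bf Examples}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\TT}{\mathsf t}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title{Gaps in the set of distances of seminormal weakly Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a seminormal weakly Krull monoid with finite class group $G$ and primes in all classes, subject to the usual finiteness conditions. Geroldinger and Zhong proved that its set of distances is an interval if at most one prime splits in the complete integral closure or if $G$ is an elementary $2$-group. We show that the conclusion fails in general: there is a seminormal order in a ring of $S$-integers of a quadratic field whose set of distances is $\{1,\ldots,8,10\}$. For all monoids of the class we bound the difference of adjacent distances by a local invariant which is at most $\max\{1,\exp(G)-1\}$. The bound contains both known cases, yields new ones, and is attained by the example.
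\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $H$ be a $v$-noetherian monoid, such as the monoid of nonzero elements of a noetherian domain. A non-unit $a \in H$ is a product of atoms, and the numbers of factors in all such products form a finite set $\LL(a)$. Two elements $k<l$ of a set $L \subset \Z$ are \emph{adjacent} if no element of $L$ lies strictly between them, and $\Delta(L)$ is the set of differences of adjacent elements. The \emph{set of distances} $\Delta(H)$ is the union of the sets $\Delta(\LL(a))$.

Every finite non-empty set $\Delta \subset \N$ with $\min \Delta=\gcd \Delta$ is the set of distances of a Krull monoid \cite{GS}. If the class group of a Krull monoid is finite and every class contains a prime, then the set of distances is an interval \cite{GY}. We study to what extent this survives for seminormal monoids. We call $H$ \emph{admissible} if
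\begin{itemize}
\item $H$ is seminormal, $v$-noetherian, and weakly Krull, with conductor $\mathfrak f=(H : \widehat H) \ne \emptyset$,
\item $H_{\mathfrak p}$ is finitely primary for every minimal prime $\mathfrak p \in \mathfrak X(H)$, and
\item $G=\mathcal C_v(H)$ is finite, and each class contains some $\mathfrak p \in \mathfrak X(H)$ with $\mathfrak p \not\supset \mathfrak f$.
\end{itemize}
The main examples are the seminormal orders in holomorphy rings of global fields (see \cite{GKR}). For admissible $H$ with $\Delta(H) \ne \emptyset$, Geroldinger and Zhong \cite[Theorem 1.1]{GZ} proved that $\min \Delta(H)=1$, a statement which fails for some non-seminormal quadratic orders \cite{BGR,Re}. They also proved that $\Delta(H)$ is an interval under either of two further hypotheses: at most one $\mathfrak p \in \mathfrak X(H)$ has several primes of $\widehat H$ above it, or $G$ is an elementary $2$-group. We know of no later progress on the remaining cases.

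Our first result needs neither hypothesis. Let $\mathfrak p \in \mathfrak X(H)$, and let $q_1,\ldots,q_s$ be the non-associated primes of the factorial monoid $\widehat{H_{\mathfrak p}}$. Thus $s=s(\mathfrak p)$ is the number of minimal primes of $\widehat H$ above $\mathfrak p$. Since $(H_{\mathfrak p})_{\rm red}$ is a direct factor of the monoid of $v$-invertible $v$-ideals of $H$, every $x \in \widehat{H_{\mathfrak p}}$ has a class $[x] \in G$. Let $G_{\mathfrak p}$ be the group of classes of units of $\widehat{H_{\mathfrak p}}$, and let $N(\mathfrak p)$ be the least $N \in \N$ with $N[q_j] \in G_{\mathfrak p}$ for all $j$. We call $\mathfrak p$ \emph{balanced} if $s=2$ and $[q_1q_2] \in G_{\mathfrak p}$, and we set
\[
\kappa(\mathfrak p)=\begin{cases} 1 & \text{if } s(\mathfrak p)=1,\\ \lfloor N(\mathfrak p)/2 \rfloor & \text{if $\mathfrak p$ is balanced},\\ N(\mathfrak p)-1 & \text{otherwise.}\end{cases}
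\]
Finally, let $\kappa(H)$ be the least $\kappa \in \N$ such that $\kappa(\mathfrak p)>\kappa$ for at most one $\mathfrak p$. Clearly, $\kappa(H) \le \max\{1,\exp(G)-1\}$. We write $\mathsf D$ for the Davenport constant.

\begin{theorem} \label{main1}
Let $H$ be an admissible monoid with $v$-class group $G$, and let $d<d'$ be adjacent elements of $\Delta(H)$.
\begin{enumerate}
\item We have $d'-d \le \kappa(H)$. In particular, $\Delta(H)$ is an interval if, with at most one exception, every $\mathfrak p \in \mathfrak X(H)$ has $s(\mathfrak p)=1$, or has $N(\mathfrak p) \le 2$, or is balanced with $N(\mathfrak p) \le 3$.
\item If $d \ge 5(\mathsf D(2G)-1)$, then $d'-d \le 2$.
\end{enumerate}
\end{theorem}

Each of the two hypotheses of \cite{GZ} implies $\kappa(H)=1$. One would like to have $d'-d=1$ for all admissible monoids. Our second result shows that this is false.

\begin{theorem} \label{main2}
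For every even $n \ge 4$ there are an imaginary quadratic field $K$ and $f,m \in \N$ such that the domain $R=(\Z+f\mathcal O_K)[1/m]$ is admissible, $\Pic(R) \cong C_4^2 \oplus C_2^{n-4}$, and
\[
[1,3n-6] \cup \{3n-4,\,3n-2\} \ \subset \ \Delta(R) \ \subset \ [1,3n-4] \cup \{3n-2\}.
\]
In particular, $\Delta(R)$ is not an interval. For $n=4$ one may take $K=\Q(\sqrt{-2379})$, and then $\Delta(R)=[1,8] \cup \{10\}$.
\end{theorem}

These domains have $\kappa(R)=2$, so they attain the bound in Theorem \ref{main1}.1, and for $n \ge 6$ they attain the bound in Theorem \ref{main1}.2. For localizations of seminormal quadratic orders, the two theorems show that $4$ is the least exponent of the Picard group for which the interval property can fail (Examples \ref{ex}). We do not know whether $d'-d \ge 3$ ever occurs, nor whether there is a seminormal counterexample which is an order in a full ring of integers.

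Section \ref{s2} introduces the block monoids in which we work. Theorem \ref{main1} is proved in Section \ref{s3}, starting from the descent method of \cite{GY,GZ}, and Theorem \ref{main2} is proved in Section \ref{s4}.

\section{Background on block monoids} \label{s2}

Monoids are commutative and cancellative, $\N$ is the set of positive integers, and $[a,b]=\{x \in \Z \mid a \le x \le b\}$. For undefined terms we refer to \cite{GHK}. Let $G$ be a finite abelian group and $\mathcal F(G)$ the free abelian monoid over $G$, whose primes we call \emph{letters}. Let $D_1,\ldots,D_n$, $n \ge 0$, be reduced seminormal finitely primary monoids. By \cite[Section 3]{GKR},
\[
D_i=\{1\} \cup \{\epsilon q_{i,1}^{k_1} \cdots q_{i,s_i}^{k_{s_i}} \mid \epsilon \in \widehat{D_i}^{\times},\ k_1,\ldots,k_{s_i} \in \N\},
\]
where the $q_{i,j}$ are the non-associated primes of the factorial monoid $\widehat{D_i}$. Let $F=\mathcal F(G) \times D_1 \times \cdots \times D_n$, and let $A \mapsto [A]$ be a homomorphism from the quotient group of $F$ to $G$ which maps each letter to itself. The associated \emph{block monoid} is
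\[
B=\{A \in F \mid [A]=0\}.
\]
We define $G_i$, $N_i$, $\kappa_i$, and balanced indices $i$ as in the Introduction. We set $\pi_i=q_{i,1} \cdots q_{i,s_i}$, and we choose the primes such that $\pi_i \in B$ whenever $[\pi_i] \in G_i$.

\begin{proposition} \label{transfer}
Let $H$ be admissible, and let $\mathfrak p_1,\ldots,\mathfrak p_n$ be the minimal primes containing $\mathfrak f$. Then $H$ has the same sets of lengths as the block monoid defined by $G=\mathcal C_v(H)$, by $D_i=(H_{\mathfrak p_i})_{\rm red}$, and by the class maps.
\end{proposition}

\begin{proof}
Combine \cite[Theorem 5.5]{GKR} with \cite[Proposition 3.4.8]{GHK}, as in the first step of the proof of \cite[Theorem 1.1]{GZ}.
\end{proof}

The monoid $\mathcal B(G)=B \cap \mathcal F(G)$ is divisor-closed in $B$. Its set of distances $\Delta(G)$ is therefore contained in $\Delta(B)$. If $\mathsf r(G)$ is the rank of $G$, then (\cite[Section 6.7]{GHK})
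\begin{equation} \label{krull}
[1,\max\{\exp(G)-2,\mathsf r(G)-1\}] \subset \Delta(G) \subset [1,\mathsf D(G)-2].
\end{equation}

Divisibility always refers to $F$; for elements of $B$ it agrees with divisibility in $B$. Atoms and lengths refer to $B$ unless stated otherwise. For $A \in F$, let $\mathsf p_i(A)$ be its component in $D_i$, and let $\TT_i(A)$ be the least of the exponents of $q_{i,1},\ldots,q_{i,s_i}$ in $\mathsf p_i(A)$. We say that $A$ \emph{meets} $D_i$ if $\mathsf p_i(A) \ne 1$. We have $\TT_i(AA') \ge \TT_i(A)+\TT_i(A')$, so at most $\TT_i(A)$ factors of a product decomposition of $A$ meet $D_i$. An element $a \in D_i$ is a proper divisor of $c \in D_i$ if and only if every exponent of $a$ is smaller than the corresponding exponent of $c$. In particular, $\TT_i(A) \ge 2$ implies $\pi_i \mid A$.

An element of $F$ is \emph{zero-sum free} if it has no divisor in $B \setminus \{1\}$. Proper divisors of atoms are zero-sum free.

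\begin{lemma} \label{count}
Let $C=X\prod_{i \in E}c_i \in B$, where $c_i \in D_i$ and $X$ is zero-sum free and meets no $D_i$ with $i \in E$. Then $\max \LL(C) \le \sum_{i \in E}\TT_i(c_i)$.
\end{lemma}

\begin{proof}
An atom dividing $C$ does not divide $X$, so it meets some $D_i$ with $i \in E$.
\end{proof}

For $y \in F \setminus \{1\}$, let $\langle y \rangle$ be the letter $[y]$. If $y \mid A \in B$, we call $A_y=Ay^{-1}\langle y \rangle \in B$ the \emph{contraction} of $A$ at $y$.

\begin{lemma} \label{contract}
Let $A \in B$ and let $y \ne 1$ divide $A$. Suppose that either $y$ is a product of two letters or some $\pi_i$, and $\omega=2$, or that $y \in D_i$ and $\omega=\TT_i(A)$. Then
\[
\max \LL(A)-\omega+1 \le \max \LL(A_y) \le \max \LL(A),
\]
and $\LL(A) \cap [m,m+\omega-1] \ne \emptyset$ for every $m \in \LL(A_y)$.
\end{lemma}

\begin{proof}
Let $C \in B$ with $y \mid C \mid A$. In any factorization of $C$, the element $y$ divides a subproduct of at most $\omega$ atoms. Contracting this subproduct gives $\max \LL(C_y) \ge \max \LL(C)-\omega+1$. Now let $A_y=W_1 \cdots W_m$ be a factorization with $\langle y \rangle \mid W_1$, and set $C=W_1\langle y \rangle^{-1}y \ne 1$. Then $A=CW_2 \cdots W_m$, and $\max \LL(C) \le \omega$ because $C_y=W_1$ is an atom.
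\end{proof}

\section{Adjacent distances} \label{s3}

Let $B$ be a block monoid. For $A \in F$, let $\|A\|$ be the number of letters of $A$ plus $2\sum_{i}\TT_i(A)$. Proper divisors of $A$, and the contractions in Lemma \ref{contract}, have smaller norm than $A$. This norm comes from \cite{GZ}, and the next proposition adapts the first four cases of \cite[Proposition 3.2]{GZ} to gaps of arbitrary size.

\begin{proposition} \label{minimal}
Let $\kappa \in \N$, and let $d<d'$ be adjacent in $\Delta(B)$ with $d'-d>\kappa$. Choose $A \in B$ of minimal norm such that $\LL(A)$ has adjacent elements $k<l$ with $l-k>d$. Set $t_i=\TT_i(A)$ and $I=\{i \mid t_i>0\}$.
\begin{enumerate}
\item There is no $A' \in B$ such that $\|A'\|<\|A\|$, $\min \LL(A') \le k<\max \LL(A')$, and $\LL(A) \cap [m,m+\kappa] \ne \emptyset$ for all $m \in \LL(A')$.
\item We have $k=2$ and $I \ne \emptyset$, and $t_i \ge \kappa+2$ and $s_i \ge 2$ for all $i \in I$.
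\item In every factorization $A=U_1U_2$ into two atoms, $U_1=S_1\prod_{i \in I}a_i$ and $U_2=S_2\prod_{i \in I}b_i$, where each $S_\nu$ is $1$ or a nonzero letter and $a_i,b_i \in D_i$ satisfy $\TT_i(a_i)=\TT_i(b_i)=1$.
\item $d+\kappa+3 \le l \le 1+\sum_{i \in I}t_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $l-k \ge d' \ge d+\kappa+1$. If $A'$ is as in 1, then each of its lengths exceeding $k$ is at least $l-\kappa>k+d$. This contradicts the choice of $A$.

Let $A=U_1 \cdots U_k$ be any factorization of length $k$. By 1 and Lemma \ref{contract}, no $U_\nu$ is divisible by an element $y$ as in that lemma with $\omega \le \kappa+1$. Hence each $U_\nu$ has at most one letter, $\TT_i(U_\nu) \le 1$ for all $i$, and $t_i \ge \kappa+2$ for $i \in I$. Moreover $I \ne \emptyset$, since otherwise $A$ is a power of the letter $0$.

Let $i \in I$. At least two of the atoms meet $D_i$, say $U_1$ and $U_2$, and so $\pi_i \mid U_1U_2$. Assume that $k \ge 3$. Then $\|U_1U_2\|<\|A\|$, so $\LL(U_1U_2)$ has no distance exceeding $d$. Since $k-2+\LL(U_1U_2) \subset \LL(A)$, it follows that $\LL(U_1U_2)=\{2\}$. By Lemma \ref{contract}, $A'=(U_1U_2)_{\pi_i}U_3 \cdots U_k$ contradicts 1. Thus $k=2$ and 3 holds. Also $s_i \ge 2$, since $s_i=1$ would give $t_i=2$. Finally, a factorization of $A$ contains at most one atom meeting no $D_i$, namely $S_1S_2$. This proves 4.
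\end{proof}

The test element $A'$ in the next proof is also taken from \cite[Proposition 3.2]{GZ}.

\begin{lemma} \label{local}
Let $s_i \ge 2$ and $N=N_i \ge 2$. Suppose that there is $C=cX \in B$, where $c \in D_i$ and $X$ is zero-sum free and does not meet $D_i$, with $\TT_i(c)=\min \LL(C)=N+1$. Then $N-1 \in \Delta(B)$. Such an element $C$ exists if $i$ is balanced.
\end{lemma}

\begin{proof}
We drop the index $i$, and we may suppose that $q_1$ has exponent $N+1$ in $c$. Let $v \in D \cap B$ have all exponents in $[1,N]$ and exponent $N$ at $q_1$. Then $Cv^{-1}$ is an atom by Lemma \ref{count}. So $v$ is a product of $N$ atoms, each of the form $\epsilon\pi$ with $\epsilon \in \widehat D^{\times}$. Applying this to an element $\epsilon\pi^N \in B$, we see that $\pi \in B$.

Choose units $\epsilon_j$ with $[\epsilon_jq_j^N]=0$. Any element of $D \cap B$ can be turned into an element $v$ as above by multiplying it with integral powers of $\pi$ and of the $\epsilon_jq_j^N$. Hence its exponents are pairwise congruent modulo $N$. In particular, $g=-[q_1] \ne 0$.

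Consider $A'=\pi^{N+1}q_1 \cdot g \in B$. Every atom $W$ meeting $D$ has $\TT(W)=1$, because $\pi \in B$. A factorization of $A'$ therefore consists of one atom containing $g$, which meets $D$, and of atoms of the forms $\epsilon\pi$ and $\epsilon\pi q_1^N$. If an atom of the second form occurs, then its cofactor is an atom. Otherwise exactly $N$ atoms of the first form occur. Both cases are possible, so $\LL(A')=\{2,N+1\}$.

If $i$ is balanced, then the two exponents of an element of $D \cap B$ are congruent modulo $N$ by the definition of $N$. Thus $\LL(\pi^{N+1})=\{N+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{transfer} we may replace $H$ by $B$. We set $\kappa=\kappa(H)$ for Statement 1 and $\kappa=2$ for Statement 2. Assume that $d'-d>\kappa$, and take $A=U_1U_2$ as in Proposition \ref{minimal}. For $i \in I$, let $P_i$ be the product of those $q_{i,j}$ which have exponent one in $a_i$. They have exponent at least $t_i-1$ in $b_i$. So for $m \in [1,t_i-2]$ and $\epsilon \in \widehat{D_i}^{\times}$, the elements $\epsilon a_iP_i^m$ and $\epsilon^{-1}b_iP_i^{-m}$ lie in $D_i$, and
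\begin{equation} \label{move}
2 \le \TT_i(\epsilon a_iP_i^m) \le m+1, \qquad \TT_i(\epsilon^{-1}b_iP_i^{-m})=1.
\end{equation}

\medskip\noindent
{\bf 1. Proof of Statement 1.} Since $d+1 \notin \Delta(B)$, \eqref{krull} gives $d \ge \max\{1,\exp(G)-2\}$. Moreover $l \ge d+4$ and $N_i \le \exp(G)$. Therefore
\begin{equation} \label{border}
l \le N_i+2 \quad \text{implies} \quad l=N_i+2,\ \ N_i \ge 3,\ \text{ and } \ N_i-1 \notin \Delta(B).
\end{equation}
We prove three assertions. Together, {\bf A2} and {\bf A3} contradict the definition of $\kappa(H)$.

\smallskip\noindent
{\bf A1.} $t_i \le N_i+1$ for all $i \in I$.

Otherwise choose $y=\epsilon P_i^{N_i}$ with $[y]=0$, and set $C=U_1y$. By \eqref{move} and Lemma \ref{count}, $U_2y^{-1}$ is an atom. By Proposition \ref{minimal}.3, $C$ is not. Hence $l \le 1+\min \LL(C) \le 1+\TT_i(C) \le N_i+2$. By \eqref{border} equality holds throughout, and Lemma \ref{local} contradicts \eqref{border}.

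\smallskip\noindent
{\bf A2.} $|I| \ge 2$.

If $I=\{i\}$, then $l \le t_i+1 \le N_i+2$, and equality holds by \eqref{border}. A factorization of length $l$ must contain the atom $S_1S_2$. So $C=a_ib_i$ lies in $B$ and is not an atom, whence $\min \LL(C)=l-1=N_i+1$. Again Lemma \ref{local} contradicts \eqref{border}.

\smallskip\noindent
{\bf A3.} $\kappa_i>\kappa$ for all $i \in I$.

Assume that $\kappa_i \le \kappa$. We drop the index $i$ from $D_i,N_i,t_i,a_i,b_i,\pi_i$, and we set $c=ab$. We first show that
\begin{equation} \label{cover}
t=\kappa+2, \text{ and every class in $[\widehat D]$ is the class of a divisor $y \notin \{1,c\}$ of $c$.}
\end{equation}
If $i$ is not balanced, then $N+1 \le \kappa+2 \le t \le N+1$, and the elements with all exponents in $[1,N]$ represent all classes in $[\widehat D]$.

Let $i$ be balanced. Up to units and the numbering of the primes, $a=\pi q_1^u$ and $b=\pi q_2^v$ with $\min\{u,v\}=t-2 \ge \kappa \ge \lfloor N/2 \rfloor$. Write $x(w)=\pi q_1^w$ and $x(-w)=\pi q_2^w$ for $w \ge 0$. If $u,v>N/2$, then $j=\min\{u,N\}+\min\{v,N\}-N$ lies in $[1,N]$, and $c=\pi^ja'b'$, where $a',b'$ are unit multiples of $x(u-N),x(N-v)$ with $[a']=[a]$ and $[b']=[b]$. Thus $j+2 \in \LL(A)$ and $l \le N+2$, and Lemma \ref{local} contradicts \eqref{border}. Hence $t-2=\kappa=\lfloor N/2 \rfloor$. The divisors $\epsilon x(w)$ with $|w| \le \lfloor N/2 \rfloor$ represent all classes in $[\widehat D]$, and \eqref{cover} follows.

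Note that $l-t+1 \ge 3$. We distinguish two cases.

\smallskip\noindent
CASE 1: $\pi \in B$.

Multiplying $a$ and $b$ with integral powers of $\pi$ and with large powers of the $q_j^{\exp(G)}$, $j \ge 2$, we find $a',b' \in D$ with exponent one at $q_1$, $[a']=[a]$, and $[b']=[b]$. Let $A'=Ac^{-1}a'b'$. Then $\|A'\|<\|A\|$ and $2 \in \LL(A')$. In a factorization of $A$ of length $l$, merge the atoms meeting $D$ and replace $c$ by $a'b'$. This gives $\max \LL(A') \ge l-t+1 \ge 3$.

Consider a factorization of $A'$ of length $m$. Since $\TT_i(A')=2$ and $\pi \in B$, exactly two of its atoms meet $D$, say $y_1X_1$ and $y_2X_2$ with $y_1y_2=a'b'$. By \eqref{cover}, $c=y_1'y_2'$ with $y_\nu' \in D \setminus \{1\}$ and $[y_\nu']=[y_\nu]$. Replacing $y_\nu$ by $y_\nu'$ and using Lemma \ref{count}, we obtain a length of $A$ in $[m,m+t-2]=[m,m+\kappa]$. This contradicts Proposition \ref{minimal}.1.

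\smallskip\noindent
CASE 2: $\pi \notin B$.

Then $i$ is not balanced, so $t=N+1$ and $\kappa=N-1$. Choose $w=\epsilon\pi^N \in B$. No unit multiple of $\pi$ lies in $B$, whence $\max \LL(w) \le N-1$. Let $A'=A_a$. By Lemma \ref{contract}, $2 \in \LL(A')$ and $\max \LL(A') \ge 3$. Let $A'=W_1 \cdots W_m$ be a factorization with $\langle a \rangle \mid W_1$. If $W_1$ does not meet $D$, then $W_1\langle a \rangle^{-1}a$ is an atom and $m \in \LL(A)$. Otherwise $W_1=\langle a \rangle bX$, and $cX$ is the product of $w$ and the atom $cw^{-1}X$. Then $A$ has a length in $[m+1,m+\kappa]$. This again contradicts Proposition \ref{minimal}.1.

\medskip\noindent
{\bf 2. Proof of Statement 2.} Now $t_i \ge 4$ for $i \in I$. We set $M=\mathsf D(2G)$ and $m_i=\lfloor t_i/2 \rfloor-1 \ge 1$, so that $t_i \le 2m_i+3 \le 5m_i$. If $\sum_{i \in I} m_i<M$, then $l \le 5M-4$.

Otherwise there are $k_i \in [0,m_i]$ with $1 \le \sum k_i \le M$ and $\sum k_i \cdot 2[P_i]=0$. Set $y=\prod P_i^{2k_i}$. By \eqref{move} and Proposition \ref{minimal}.3, the elements $U_1y$ and $U_2y^{-1}$ lie in $B \setminus \{1\}$ and are not both atoms. Lemma \ref{count} gives $l \le \sum_{k_i>0}(2k_i+2) \le 4M$.

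In both cases $d+5 \le l<5M$, which contradicts $d \ge 5(M-1)$.
\end{proof}

\section{Sets of distances which are not intervals} \label{s4}

We fix a partition $[1,n]=J_1 \uplus J_2$ into two \emph{blocks} of even sizes $n_1,n_2 \ge 2$. Let $G=G^{(1)} \oplus G^{(2)}$ with $G^{(\nu)} \cong C_4 \oplus C_2^{n_\nu-2}$. For $\nu \in [1,2]$, take a basis $(f_0,\ldots,f_{n_\nu-2})$ of $G^{(\nu)}$ in which $f_0$ has order four, and set $h_\nu=2f_0$. Let $n_\nu-1$ of the elements $e_i$, $i \in J_\nu$, be $f_0,f_0+f_1,\ldots,f_0+f_{n_\nu-2}$, and define the last one by $\sum_{i \in J_\nu}e_i=h_1+h_2$. Since $n_\nu$ is even, $2e_i=h_\nu$ for all $i \in J_\nu$. We have $|G|=2^n$, $2G=\{0,h_1,h_2,h_1+h_2\}$, and $e_1+\cdots+e_n=0$.

A \emph{signed sum with support $E$} is a sum $\sum_{i \in E}\pm e_i$. All statements below remain true when the two blocks are interchanged.

\begin{lemma} \label{group}~
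\begin{enumerate}
\item The signed sums with support $J_2$ take exactly the values $h_1$ and $h_1+h_2$. A signed sum can vanish only if its support is $\emptyset$ or $[1,n]$.
\item If $j \in J_1$, then every $g \in G \setminus \{h_2\}$ is a signed sum whose support avoids $j$.
\item The length of a minimal zero-sum sequence over $G$, plus the number of its terms in $2G$, is at most $n+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Changing one sign in $J_\nu$ adds $h_\nu$, and a signed sum lies in $2G$ if and only if its support is a union of blocks.

2. There is a set $E$ with $j \notin E$ and $g \equiv \sum_{i \in E}e_i \bmod 2G$. Adding $J_2$ if necessary, we may suppose that $E$ meets $J_2$. If $E$ also meets $J_1$, then suitable signs give $g$. If $E \subsetneq J_2$, then the signed sums with supports $E$ and $J_2 \setminus E$ together cover $g+2G$. If $E=J_2$, then $g \in \{0,h_1,h_1+h_2\}$, and we use 1.

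3. This is Olson's argument \cite{Ol}. The augmentation ideal $\mathfrak m$ of $\mathbb F_2[G]$ satisfies $\mathfrak m^{n+3}=0$, and $1-X^{2g}=(1-X^g)^2 \in \mathfrak m^2$. For a zero-sum free sequence $g_1 \cdots g_r$ we have $\prod(1-X^{g_j}) \ne 0$, so the quantity in question is at most $n+2$. Given a minimal zero-sum sequence, remove a term outside $2G$. If there is none, then the sequence has length at most three, and the claim is clear.
\end{proof}

Let $B$ be the block monoid defined by
\[
D_i=\{1\} \cup \{p_i^aq_i^b \mid a,b \in \N\}, \qquad [p_i]=e_i, \quad [q_i]=-e_i \qquad (i \in [1,n]),
\]
and set $A_0=\pi_1^3 \cdots \pi_n^3$. Components of this kind, and the analogue of $A_0$ over $C_3^r$, appear in \cite[Examples 3.4]{GZ}. The new feature is the choice of the $e_i$: each $2e_i$ is a signed sum over the other block, and this gives the elements close to $A_0$ factorizations of intermediate length.

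The atoms of $D_i$ are $x_i(w)=\pi_ip_i^w$ and $x_i(-w)=\pi_iq_i^w$ for $w \ge 0$, and $[x_i(w)]=we_i$ for all $w \in \Z$. Since $\pi_i \in B$, every atom $W$ of $B$ has $\TT_i(W) \le 1$. So $W$ is uniquely a product of atoms of $F$, which we call its \emph{terms}, and their classes form a minimal zero-sum sequence.

\begin{lemma} \label{lower}
We have $\LL(A_0)=\{2,3n\}$ and $[1,3n-6] \cup \{3n-4,3n-2\} \subset \Delta(B)$. If $n=4$, then also $7 \in \Delta(B)$.
\end{lemma}

\begin{proof}
Let $E \subset [1,n]$, partition its complement into $m \ge 0$ non-empty parts, and suppose that $3|E|+m \ge 3$. Let $g_1,\ldots,g_m$ be the sums of the $e_i$ over these parts, and set $A=\prod_{i \in E}\pi_i^3\prod_{\mu=1}^m g_\mu(-g_\mu)$. An atom dividing $A$ yields a vanishing signed sum. If the support is empty, then the atom is some $\pi_i$ or some $g_\mu(-g_\mu)$. Otherwise the support is $[1,n]$, and the cofactor is an atom by Lemma \ref{group}.1. Both cases occur, so $\LL(A)=\{2,3|E|+m\}$. The numbers $3|E|+m$ fill $[3,3n-4] \cup \{3n-2,3n\}$.

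Let $n=4$, $i \in J_1$, and $j \in J_2$. Then $(e_i,e_j)$ is a basis of $G$. For the letter $h=h_1+h_2$, the atoms dividing $\pi_i^4\pi_j^4h^2$ are $\pi_i$, $\pi_j$, $h^2$, and the four elements $h\,x_i(\pm2)x_j(\pm2)$. So this element has set of lengths $\{2,9\}$.
\end{proof}

\begin{lemma} \label{multiple}
If $W$ is an atom other than the letter $0$, then $\LL(A_0W) \cap [5,3n-1] \ne \emptyset$.
\end{lemma}

\begin{proof}
Suppose that $W=x_i(w)Y$, say with $i \in J_1$ and $w \ge 0$. We have $\pi_i^3x_i(w)=x_i(-2)x_i(w+2)$. Choose signs with $\sum_{j \in J_2}\sigma_je_j=h_1$. Then
\[
A_0W=\Big(x_i(-2)\prod_{j \in J_2}x_j(\sigma_j)\Big)\Big(x_i(w+2)\,Y\prod_{j \in J_2}x_j(-\sigma_j)\Big)\prod_{k \in J_1 \setminus \{i\}}\pi_k^3 .
\]
The first factor is an atom. The second has $\TT_j \le 3$ for $j \in J_2$, so its lengths are at most $1+3n_2$ by Lemma \ref{count}. We obtain a length in $[3n_1-1,3n-1]$.

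Otherwise $W=gY \in \mathcal B(G)$ with a letter $g \ne 0$. By Lemma \ref{group}.2, applied to a suitable block, $-g=\sum_{i \in E}\sigma_ie_i$ with $1 \le |E| \le n-1$. Then
\[
A_0W=\Big(g\prod_{i \in E}x_i(\sigma_i)\Big)\Big(Y\prod_{i \in E}x_i(-\sigma_i)\Big)\prod_{k \notin E}\pi_k^3 .
\]
The first factor is an atom, and the lengths of the second are at most $|E|$. We obtain a length in $[5,3n+1-2|E|]$.
\end{proof}

\begin{proposition} \label{rigid}
Let $A \in B$ be such that $2$ and $l$ are adjacent in $\LL(A)$, where $l \ge 3n-1$. Then $A=A_0$.
\end{proposition}

\begin{proof}
We call a factorization of $A$ \emph{long} if its length is at least three, and hence at least $3n-1 \ge 11$. Set $c_i=\mathsf p_i(A)$, $t_i=\TT_i(A)$, and $I=\{i \mid t_i \ge 2\}$. Every factorization $A=U_1U_2$ into two atoms has the form
\[
U_1=S_1\prod_{i \in I}x_i(u_i), \qquad U_2=S_2\prod_{i \in I}x_i(v_i),
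\]
where $S_\nu$ is the product of the remaining terms, and $|S_\nu|$ denotes their number. The terms of $S_1S_2$ occur as terms in every factorization of $A$. If $I=\emptyset$, then $\LL(A)$ is a set of lengths of $\mathcal B(G)$, and $l \le \mathsf D(G) \le n+3$. So $I \ne \emptyset$, and $S_1,S_2$ are zero-sum free. An atom dividing $S_1S_2$ needs a term of each, whence
\begin{equation} \label{bound}
l \le \sum_{i \in I}t_i+\min\{|S_1|,|S_2|\}
\end{equation}
for every factorization of length two. We prove four assertions and then distinguish three cases.

\medskip\noindent
{\bf A1.} For every factorization of length two and every $i \in I$, neither $u_i$ nor $v_i$ is divisible by $4$, and $i$ has one of the following types.
\[
\begin{array}{c|c|c|c|c}
\text{type} & \alpha & \beta & \gamma & \delta\\ \hline
\{u_i,v_i\} & \{1,-1\} & \{2,-2\} & \pm\{2,-1\},\ \pm\{3,-1\} & u_iv_i>0\\
t_i & 3 & 4 & 3 & 2
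\end{array}
\]

\noindent{\it Proof of} {\bf A1}. Suppose that $u_i>0>v_i$ and $u_i-v_i \ge 5$. Then $c_i=\pi_i^mx_i(u_i-4)x_i(v_i+4)$ with $m=\min\{u_i,4\}+\min\{-v_i,4\}-4 \in [1,4]$. So $m+2 \in \LL(A)$, which is impossible. Thus $|u_i|+|v_i| \le 4$ whenever $u_iv_i<0$, and $t_i \le 4$ in all cases. If $4 \mid u_i$, then $U_1=x_i(u_i)$, and \eqref{bound} gives $l \le 4$. The same applies to $v_i$.

\smallskip
We fix a factorization $U_1U_2$, and we call $i \in I$ \emph{rigid} if $u_i=v_i=\pm1$. An \emph{$r$-shift} at $i$ is a decomposition $c_i=a'b'$ with $a',b' \in D_i \setminus \{1\}$ and $[a']=(u_i+r)e_i$. It is \emph{releasing} if $\pi_i$ divides $a'$ or $b'$. The element $x_i(w)$ is a proper divisor of $c_i$ for all $w$ from $u_i$ to $v_i$ if $u_iv_i<0$, and for all $w$ from $0$ to $u_i+v_i$ if $u_iv_i>0$. Together with $x_i(3)x_i(-1)=\pi_ix_i(1)^2$, this gives the following facts.
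\begin{itemize}
\item If $i$ is not rigid, then it has a $2$-shift. In types $\beta$ and $\gamma$ it has a releasing $2$-shift.
\item If $i$ is not of type $\alpha$, then it has a $1$-shift and a $(-1)$-shift, and $c_i$ has a proper divisor of class $2e_i$.
\item Every $i \in I$ has a releasing $(-u_i)$-shift, namely $a'=\pi_i$.
\end{itemize}
Let $\emptyset \ne E \subset I$, and choose $r_i$-shifts at the indices $i \in E$. Suppose that
\begin{equation} \label{exchange}
\sum_{i \in E}r_ie_i=0 \qquad \text{and} \qquad \sum_{i \in E}t_i \le 3n-2.
\end{equation}
Substituting the shifts into $U_1$ and $U_2$ gives $A=U_1'U_2'$ with $U_\nu' \in B \setminus \{1\}$, and $\max \LL(U_1')+\max \LL(U_2') \le 3n-2$ by Lemma \ref{count}. Hence $U_1'$ and $U_2'$ are atoms, and by {\bf A1} \emph{none of the shifts is releasing}.

\medskip\noindent
{\bf A2.} If $i \in I$ has type $\beta$ or $\gamma$, then all other indices of $I$ in its block are rigid. Moreover, each block contains at most one $i \in I$ with $u_i$ even.

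\smallskip\noindent{\it Proof of} {\bf A2}. Two $2$-shifts in one block satisfy \eqref{exchange}, which proves the first claim. If $u_i$ and $u_j$ are even for $i \ne j$ in one block, then $U_1=x_i(u_i)x_j(u_j)$, and \eqref{bound} gives $l \le 8$.

\smallskip
Let $z$ be a factorization of $A$. We give weight $1$ to its terms of class zero and weight $1/2$ to its other terms, so that every atom has weight at least one. For $i \in I$, let $w_i(z)$ be the total weight of the terms of $z$ in $D_i$, and let $\lambda_i$ be half the number of even entries of $(u_i,v_i)$. We define
\[
\partial_i(z)=3+\lambda_i-w_i(z) \ \text{ for } i \in I, \qquad \partial_i(z)=2 \ \text{ for } i \notin I .
\]
In types $\alpha$ and $\beta$ we have $\partial_i(z)=0$ if all terms of $z$ in $D_i$ equal $\pi_i$, and $\partial_i(z) \ge 2$ otherwise. In general $w_i(z) \le t_i$, and $w_i(z) \le t_i-1/2$ if $[c_i] \ne 0$. So $\partial_i(z) \ge 1/2$ in type $\gamma$, $\partial_i(z) \ge 1$ in type $\delta$, and $\partial_i(z) \ge 3/2$ if $i$ is rigid.

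\medskip\noindent
{\bf A3.} Every long factorization $z$ satisfies $\sum_{i=1}^n\partial_i(z) \le 4$. If equality holds for some long $z$, then it holds in both of the inequalities
\begin{equation} \label{olson}
\begin{aligned}
|S_1|+|I|+|\{i \in I \mid u_i \text{ even}\}| &\le n+3,\\
|S_2|+|I|+|\{i \in I \mid v_i \text{ even}\}| &\le n+3.
\end{aligned}
\end{equation}

\noindent{\it Proof of} {\bf A3}. The inequalities \eqref{olson} follow from Lemma \ref{group}.3. Averaging them, we obtain
\[
3n-1 \le |z| \le \frac{|S_1|+|S_2|}{2}+\sum_{i \in I}w_i(z) \le 3n+3-\sum_{i=1}^n\partial_i(z).
\]

\noindent
{\bf A4.} If a block is contained in $I$, then all its indices have type $\alpha$.

\smallskip\noindent{\it Proof of} {\bf A4}. Assume that $J_1 \subset I$ is a counterexample. If some block consists of rigid indices, we may suppose that $J_1$ does. By {\bf A2}, $J_1$ contains an index of type $\delta$, so it contributes at least $1$ to the sum in {\bf A3}.

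We claim that $J_2 \cap I$ contains an index $j$ which is not rigid. If not, then either all $n$ indices are rigid and the sum in {\bf A3} is at least $6$, or $J_2 \not\subset I$ and the sum is at least $1+2+3/2$. Both are impossible.

By {\bf A2} there is $i \in J_1$, not of type $\alpha$, such that $u_k$ is odd for all $k \in J_1 \setminus \{i\}$. At each such $k$ take the releasing $(-u_k)$-shift, and at $i$ take a $(\pm1)$-shift. Then $\sum_{k \in J_1}r_ke_k$ is a signed sum with support $J_1$, and we choose the sign at $i$ such that it equals $h_2$. At $j$ take a $2$-shift. By {\bf A2} we have $t_j+\sum_{k \in J_1}t_k \le 4+3n_1 \le 3n-2$. So \eqref{exchange} holds and some shift is releasing, a contradiction.

\smallskip
For a divisor $X \in B \setminus \{1,A\}$ of $A$, a \emph{factorization through $X$} is the product of a factorization of $X$ and one of $AX^{-1}$. If it is not long, then $X$ and $AX^{-1}$ are atoms.

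\medskip\noindent
CASE 1: $|I| \le n-2$.

By {\bf A3}, $|I|=n-2$, and $\partial_i(z)=0$ for all $i \in I$ and all long $z$. So only the types $\alpha$ and $\beta$ occur, and $c_i=\pi_i^{t_i}$ for $i \in I$. Let $b$ be the number of indices of type $\beta$. Then $b \le 2$ by {\bf A2}, and $|S_1|=|S_2|=5-b$ by {\bf A3}. Let $y_1,\ldots,y_{5-b}$ be the terms of $S_1$, and consider the sums
\[
[y_1 \cdots y_r]+\sum_{i \in I}\mu_ie_i, \qquad r \in [0,4-b], \quad \mu_i \in [0,t_i-2].
\]
Their number is $(5-b)(3/2)^b2^{n-2}>2^n=|G|$, so two of them coincide. This gives a proper divisor $Y$ of $S_1$ and integers $\rho_i$ with $|\rho_i| \le t_i-2$ such that $X=Y\prod_{i \in I}x_i(\rho_i) \in B$. Some $\rho_i$ is nonzero, because $S_1$ is zero-sum free. The element $X$ divides $A$, and a factorization through $X$ has $\partial_i>0$ for this $i$. So it is not long, and $AX^{-1}$ is an atom. This forces $|\rho_i|=t_i-2$ for all $i \in I$ and
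\[
AX^{-1}=S_2\,(S_1Y^{-1})\prod_{i \in I}x_i(-\rho_i).
\]
This atom has at least $n+4-b$ terms, and at least $b$ of them have their class in $2G$. This contradicts Lemma \ref{group}.3.

\medskip\noindent
CASE 2: $|I|=n-1$.

We may suppose that the missing index lies in $J_1$. By {\bf A4}, all indices of $J_2$ have type $\alpha$. Assume that some $i \in I \cap J_1$ does not. Then $c_i$ has a proper divisor $a'$ of class $h_1$, and $X=a'\prod_{j \in J_2}x_j(\pm1) \in B$ for suitable signs. A factorization through $X$ has $\sum\partial_k \ge 2+2n_2>4$, so it has length two. Applying \eqref{bound} to it gives $l \le 4+3n_2 \le 3n-2$, a contradiction. Thus all indices of $I$ have type $\alpha$.

By \eqref{bound}, $|S_1| \ge 2$. Since $S_1$ is zero-sum free, it has a term $y$ with $[y] \notin \{0,h_2\}$. Assume that $[y]=\pm e_k$ with $k \in J_2$. The $2$-shifts at $k$ and at another index of $J_2$ satisfy \eqref{exchange}, and they produce an atom $U_1'$ containing $y$ and $x_k(-u_k)$. Then $y\,x_k(\mp1) \in B$ is a proper divisor of $U_1$ or of $U_1'$, which is impossible.

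By Lemma \ref{group}.2, $-[y]$ is a signed sum with non-empty support $E \subset I$. If $E=\{k\}$, then $k \in J_1$ by the last paragraph, and $-[y]$ is also a signed sum with support $\{k\} \cup J_2$. So we may suppose that $|E| \ge 2$. With the corresponding signs, $X=y\prod_{i \in E}x_i(\pm1) \in B$. A factorization through $X$ has $\sum\partial_k \ge 6$, so it has length two. Applying \eqref{bound} to it gives $l \le 3(n-1)+1$, a contradiction.

\medskip\noindent
CASE 3: $|I|=n$.

By {\bf A4}, $A=A_0S_1S_2$, and $|S_1|,|S_2| \le 3$ by \eqref{olson}. If $S_1S_2 \ne 1$, then $A$ has a length in $[3,5]$, because $2 \in \LL(A_0)$. Hence $A=A_0$.
\end{proof}

\begin{proposition} \label{upper}
$\Delta(B) \subset [1,3n-4] \cup \{3n-2\}$.
\end{proposition}

\begin{proof}
The letter $0$ is a prime of $B$. So it suffices to show that $A=A_0$ whenever $A \in B$ is not divisible by this letter and $\LL(A)$ has adjacent elements $k<l$ with $l-k \ge 3n-3$. We proceed by induction on $\max \LL(A)$. Call a factorization of $A$ \emph{low} if its length is at most $k$, and \emph{high} otherwise.

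Assume that an atom $W$ occurs both in a low and in a high factorization. Then $\LL(AW^{-1})$ has a distance at least $l-k$, so $AW^{-1}=A_0$ by the induction hypothesis. Since $\LL(A_0)=\{2,3n\}$, we get $3 \le k<l \le 3n+1$. By Lemma \ref{multiple}, $k \ge 5$ or $l \le 3n-1$. Hence $l-k \le 3n-4$, a contradiction. So two factorizations with a common atom are both low or both high.

If $\TT_i(A) \le 1$ for all $i$, then $\LL(A)$ is a set of lengths of $\mathcal B(G)$, and $l-k \le n+1$ by \eqref{krull}. Thus $\TT_i(A) \ge 2$ for some $i$. Every factorization $z$ of $A$ contains two atoms meeting $D_i$, and their product is divisible by $\pi_i$. If $|z| \ge 3$, then $z$ therefore shares an atom with a factorization containing $\pi_i$. It follows that all factorizations of length at least three are high. Hence $k=2$, and Proposition \ref{rigid} gives $A=A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
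Let $G$ and $B$ be as above, with $n_1=2$ and $n_2=n-2$. By Lemma \ref{lower} and Proposition \ref{upper}, it suffices to construct an admissible $R$ with Picard group $G$ and the same sets of lengths as $B$. We use that every class of the Picard group of an order in a number field contains infinitely many invertible prime ideals \cite[Corollary 2.11.16]{GHK}.

\smallskip\noindent
{\bf 1. The field.} Choose distinct primes $r_0 \equiv 3 \bmod 4$ and $r_1,\ldots,r_{n-2} \equiv 1 \bmod 4$ which are quadratic residues of each other. They exist by Dirichlet's theorem and quadratic reciprocity, and for $n=4$ we take $3,13,61$, whose product is $2379$. By the theorem of R\'edei and Reichardt \cite{RR}, the class group of $K=\Q(\sqrt{-r_0 \cdots r_{n-2}})$ has $4$-rank $n-2$. So there is an epimorphism $\varphi \colon \Pic(\mathcal O_K) \to G$.

\smallskip\noindent
{\bf 2. The domain.} Choose prime ideals $\mathfrak P_1,\ldots,\mathfrak P_n$ of $\mathcal O_K$, above distinct rational primes $\ell_1,\ldots,\ell_n$, with $\varphi([\mathfrak P_i])=e_i$. Conjugation inverts ideal classes and $e_i \ne -e_i$, so each $\ell_i$ splits. Let $f=\ell_1 \cdots \ell_n$ and $\mathcal O=\Z+f\mathcal O_K$, and let $\psi \colon \Pic(\mathcal O) \to \Pic(\mathcal O_K) \to G$ be the composite epimorphism.

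Choose finitely many primes of $\mathcal O$, coprime to $f$, whose classes generate $\ker\psi$, and let $m$ be the product of the rational primes below them. The primes of $\mathcal O$ containing $m$ are the chosen ones and their conjugates, so their classes generate $\ker\psi$ as well. Hence $R=\mathcal O[1/m]$ has $\Pic(R) \cong \Pic(\mathcal O)/\ker\psi \cong G$, and every class contains primes coprime to $f$.

\smallskip\noindent
{\bf 3. The block monoid.} The domain $R$ is one-dimensional and noetherian with conductor $f\mathcal O_K[1/m]$, and its $v$-class group is $\Pic(R)$. The primes containing the conductor are $\mathfrak p_1,\ldots,\mathfrak p_n$, where $\mathfrak p_i$ is the only prime above $\ell_i$. The maximal ideal of $R_{\mathfrak p_i}$ is the Jacobson radical of its integral closure, which is a principal ideal domain with two maximal ideals. So $R_{\mathfrak p_i} \setminus \{0\}$ is seminormal and finitely primary of rank two. All other localizations at maximal ideals are discrete valuation domains. Thus $R$ is admissible.

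Since $\psi$ factors through $\Pic(\mathcal O_K)$, the class map at $\mathfrak p_i$ sends $a \in K^{\times}$ to $(\mathsf v_{\mathfrak P_i}(a)-\mathsf v_{\overline{\mathfrak P}_i}(a))e_i$. In particular, it is trivial on the local units. Deleting these units therefore maps the block monoid of $R$ onto $B$, and only $1$ is mapped to $1$. Every product decomposition of the image of an element lifts: attach the deleted unit at $i$ to any factor meeting $D_i$. Hence this map preserves sets of lengths, and Proposition \ref{transfer} completes the proof.
\end{proof}

\begin{examples} \label{ex}~

1. (Quadratic orders) Let $R=\mathcal O[1/m]$, where $\mathcal O$ is a seminormal quadratic order and $m \in \N$. If $s(\mathfrak p)=2$, then $\mathfrak p$ is the only prime of $R$ above a split rational prime $\ell$. The ideal $\ell R$ is principal and $\mathfrak p$-primary, so $\mathfrak p$ is balanced. By Theorem \ref{main1}.1, adjacent distances of $R$ differ by at most $\max\{1,\lfloor \exp(\Pic(R))/2 \rfloor\}$. Thus $\Delta(R)$ is an interval if the exponent is at most $3$. By Theorem \ref{main2}, the bound is attained for exponent $4$.

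\smallskip
2. (Elementary $3$-groups) The monoid in \cite[Examples 3.4.4]{GZ} has class group $C_3^r$ with $r \ge 2$, has $r+1$ balanced primes, and has the distance $3r+1$. Neither of the two interval criteria of \cite{GZ} applies to it. Theorem \ref{main1}.1 shows that its set of distances is an interval containing $[1,3r+1]$.

\smallskip
3. (Large $2$-rank) Let $H$ be admissible with $\mathsf r(G) \ge 5\mathsf D(2G)-4$. This holds for $G=G' \oplus C_2^r$ with $G'$ fixed and $r$ large. By \eqref{krull} and Theorem \ref{main1}.2, $\Delta(H)$ contains at least one of any two consecutive integers in $[1,\max\Delta(H)]$. Theorem \ref{main2} shows that this is best possible for $G'=C_4^2$.
\end{examples}

\end{document}
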